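# Short proofs of two applications of pcf theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the two characterization theorems of Shelah's *PCF theory: applications* [Sh:589]. The characterization of the number of sets needed to cover the $\kappa$-branches of a tree is proved in full, from textbook pcf facts. The characterization of $T_J(f)\ge\lambda$ by true cofinalities is proved, with no pcf theory quoted, for $\aleph_1$-complete ideals and for maximal ideals. For the other ideals we prove all its implications but one. The original argument for that one appears to have a gap, which we do not close.

## Annotated Content

**§1 From $T_J(f)$ to true cofinality**

[We prove [Sh:589, 1.4] for $\aleph_1$-complete $J$. We approximate a suitable function from above by a minimal function which lies locally in a small model.]

**§2 Covering the branches of a tree**

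[We prove [Sh:589, 2.2], the result with which the abstract of that paper opens, at full strength. The main point is a bound on the union of a $\kappa$-chain in $J_{\le\lambda}[\mathfrak a]$. This section is independent of the others.]

**§3 Ideals which are not $\aleph_1$-complete**

[Assuming $(\forall\alpha<\lambda)\,|\alpha|^{\aleph_0}<\lambda$, we prove the "finitely many cardinals per coordinate" form of [Sh:589, 1.4] for every ideal, and all of it for maximal ideals. We show what the remaining implication would have to exclude.]

Items of [Sh:589] are cited by their labels in the arXiv source, the version we consulted.

## §1 From $T_J(f)$ to true cofinality

The theorem below continues [Sh:506, §3]. From Shelah's proof we keep the model $N$ and the descent toward a function avoiding $N$. That proof carries along a system of families of positive sets, and quotes generators and coherent cofinal families from [Sh:g]. Here these are replaced by the observation that, modulo an $\aleph_1$-complete ideal, the supremum of $\omega$ members of a scale depends only on the supremum of their indices. Minimal functions are used in a related way in [Ei1].

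In §1 and §3, $J$ is a proper ideal on an infinite cardinal $\kappa$, the function $f\in{}^\kappa\mathrm{Ord}$ has infinite values, and $\lambda=\mathrm{cf}(\lambda)>2^\kappa$. We write $<_B$ and $=_B$ for comparison on $B$ modulo $J$. A *scale* is an increasing cofinal sequence of regular length, and "$\lambda$-directed" means that any fewer than $\lambda$ elements have a bound.

Let $T_J(f)$ be the least size of a family $F\subseteq\prod_i f(i)$ such that each member of $\prod_i f(i)$ agrees with a member of $F$ on a positive set. Then $T_J(f)\ge\lambda$ iff $\prod_i f(i)$ contains $\lambda$ functions any two of which agree only on a set in $J$. For one direction take a maximal such family; for the other use the pigeonhole principle and $2^\kappa<\lambda$.

**1.1 Theorem.** *Consider the following statements.*

- (a) $T_{J\restriction A}(f\restriction A)\ge\lambda$ for some $A\in J^+$.
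- (b) For some $A\in J^+$ and regular $\lambda_i\in(2^\kappa,f(i)]$, the product $\prod_{i\in A}\lambda_i/(J\restriction A)$ is $\lambda$-directed.
- (c) There are $A\in J^+$, a set $X=\bigcup_{i\in A}\{i\}\times n_i$ with $n_i<\omega$, an ideal $J^*$ on $X$ and regular $\lambda_{i,n}\in(2^\kappa,f(i)]$ such that $\prod_X\lambda_{i,n}/J^*$ is $\lambda$-directed, and for $B\subseteq A$ we have $B\in J\Leftrightarrow X\cap(B\times\omega)\in J^*$.
- (b)$^+$, (c)$^+$: the same, with "has true cofinality $\lambda$" for "is $\lambda$-directed".

*Then:*

1. (b)$^+\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Leftrightarrow$ (c)$^+\Rightarrow$ (a).
2. *If $J$ is $\aleph_1$-complete, then* (a) $\Rightarrow$ (b)*, so all five are equivalent.*

**1.2 Remark.** This also gives [Sh:589, 1.1]. Indeed, if $|{}^\kappa\mu/J|<\lambda$, then $\{i:\lambda_i\le\mu\}\in J$ in (b)$^+$.

The next fact is standard and due to Shelah; we include the proof. For the supremum of witnesses in part 1, compare [Go, 1.2].

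**1.3 Fact.** *Let $I$ be a proper ideal on a set of size at most $\kappa$, and let the $\theta_i$ be regular and $>2^\kappa$.*

1. *If $\prod\theta_i/I$ is not $\lambda$-directed, then on some $B\in I^+$ it has a scale of length $<\lambda$.*
2. *If it is $\lambda$-directed, then $\prod\theta'_i/I$ has true cofinality $\lambda$ for some regular $\theta_i'\in(2^\kappa,\theta_i]$.*

*Proof.* 1) An unbounded family of least size yields an unbounded $<_I$-increasing sequence $\langle t_\alpha\rangle$ of regular length $<\lambda$. Suppose that for each $B\in I^+$ some $u_B\in\prod\theta_i$ is not below any $t_\alpha$ on $B$ modulo $I$. Then $u=\sup_Bu_B$ belongs to $\prod\theta_i$. It is not a bound, so $B=\{i:u(i)<t_\alpha(i)\}$ is positive for some $\alpha$. This contradicts the choice of $u_B$.

2) Let $\langle t_\alpha:\alpha<\lambda\rangle$ be $<_I$-increasing, with nonzero values. Take $M\prec\mathcal H(\chi)$ of size $2^\kappa$, closed under $\kappa$-sequences, containing these objects and all the indices $i$. Put $\gamma=\sup(M\cap\lambda)$, and let $g(i)\le\theta_i$ be the least ordinal of $M$ which is $\ge t_\gamma(i)$. Then $g\in M$.

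We have $t_\alpha<_Ig$ for every $\alpha\in M\cap\lambda$, and $h<t_\gamma$ for every $h\in M\cap\prod g(i)$. By elementarity, the $t_\alpha$ form a scale in $\prod g(i)/I$. On $\{i:\mathrm{cf}(g(i))\le2^\kappa\}$ the product has a cofinal subset of size $\le2^\kappa$, so this set is in $I$. Put $\theta'_i=\theta_i$ on it and $\theta'_i=\mathrm{cf}(g(i))$ elsewhere. $\square$

**1.4 Construction.** Assume $T_J(f)\ge\lambda$. For each nonzero $\delta\le\sup_if(i)$ fix an increasing cofinal map $e_\delta:\mathrm{cf}(\delta)\to\delta$, where successors have cofinality $1$. Take $N\prec\mathcal H(\chi)$ containing $J,f,\lambda,e$, with $|N|<\lambda$ and $N\cap\lambda\in\lambda$.

Every member of $N$ of size $<\lambda$ is a subset of $N$. So $N$ contains all subsets of $\kappa$ and all partial functions from $\kappa$ to $2^\kappa$. As $|N|<T_J(f)$, we can fix $x\in\prod_if(i)$ such that

$$x\restriction B\notin N\quad\text{for all }B\in J^+.\tag{1}$$

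Let $x\le y\le f$. When $x(i)<y(i)$, let $h_y(i)$ be the least $\xi$ with $x(i)\le e_{y(i)}(\xi)$. Put

$$L(y)=\{i:x(i)<y(i)\text{ and }\mathrm{cf}(y(i))>2^\kappa\}.$$

For $h\in\prod_{i\in L(y)}\mathrm{cf}(y(i))$ with $h\ge h_y\restriction L(y)$, define

$$y[h](i)=\begin{cases}y(i)&\text{if }x(i)=y(i),\\ e_{y(i)}(h(i))&\text{if }i\in L(y),\\ e_{y(i)}(h_y(i))&\text{otherwise.}\end{cases}$$

Then $x\le y[h]\le y$, and $y[h](i)<y(i)$ whenever $x(i)<y(i)$. In the third case $h_y(i)<2^\kappa$, so

$$\text{if }y\restriction B\in N\text{ and }h\restriction(B\cap L(y))\in N,\text{ then }y[h]\restriction B\in N.\tag{2}$$

*Proof of 1.1.* 1) The two equivalences follow from 1.3(2), and (b) $\Rightarrow$ (c) is trivial. Given a scale as in (c)$^+$, code the restriction of each of its members to $\{i\}\times n_i$ by an ordinal below $f(i)$. Two of the resulting $\lambda$ functions agree only on a set in $J$, so (a) holds.

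2) Adding $\kappa\setminus A$ to $J$, we may assume $T_J(f)\ge\lambda$ and use 1.4. Call $y$ *local* if every positive set has a positive subset $B$ with $y\restriction B\in N$. The function $f$ is local, and $<_J$ is well founded. So there is a $<_J$-minimal local $y$ with $x\le y\le f$. By (1), $x<_Jy$. Put $L=L(y)$ and $\theta_i=\mathrm{cf}(y(i))$.

Suppose (b) fails. Let $\mathcal B$ consist of the positive $B\subseteq L$ such that $y\restriction B\in N$ and $\prod_{i\in B}\theta_i/J$ has a scale of length $<\lambda$. Choose such a scale $\langle t^B_\alpha\rangle$ in $N$. By 1.3(1), every positive subset of $L$ includes a member of $\mathcal B$.

Starting from $h_0=h_y\restriction L$, choose $h_n\in\prod_{i\in L}\theta_i$, pointwise nondecreasing in $n$, and ordinals $\alpha(B,n)$ such that

$$h_n<_Bt^B_{\alpha(B,n)}\le h_{n+1}\restriction B\qquad(B\in\mathcal B).$$

This is possible because $|\mathcal B|\le2^\kappa<\theta_i$. Let $h=\sup_nh_n\in\prod_{i\in L}\theta_i$.

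Fix $B\in\mathcal B$. The $\alpha(B,n)$ increase, and their supremum is at most the length of the scale, so it belongs to $N$. Hence $N$ contains an increasing sequence $\langle\beta_n:n<\omega\rangle$ with the same supremum. By $\aleph_1$-completeness,

$$h=_B\sup_nt^B_{\alpha(B,n)}=_B\sup_nt^B_{\beta_n}\in N.$$

So every positive set has a positive subset $C$ such that $y\restriction C\in N$ and either $C\cap L=\emptyset$ or $h\restriction C\in N$. By (2), $y[h]$ is local. But $x\le y[h]<_Jy$, contradicting minimality. $\square_{1.1}$

## §2 Covering the branches of a tree

Shelah's proof of the upper bound uses two interlaced chains of Skolem hulls and quotes [Sh:g, VIII 1.5 and IX 3.3A]. We keep his idea of bounding one function per node modulo $J_{\le\lambda}$, and replace the rest by two choices of a minimal function. Eisworth [Ei2] also avoids Skolem hulls, for other covering numbers, by refining partitions.

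The lower bound is quoted in [Sh:589] from [Sh:g, II §3]. We prove it by Shelah's method of characteristic functions; see also [AM, §5].

In this section $\kappa=\mathrm{cf}(\kappa)>\aleph_0$ and $\lambda\ge\kappa$ is any cardinal. We write $\mathrm{mp}(\mathfrak a)$ for $\max\mathrm{pcf}(\mathfrak a)$, with $\mathrm{mp}(\emptyset)=0$. Eventual strict domination on ${}^\kappa\mathrm{Ord}$ is well founded, and "minimal" for such sequences refers to it.

**2.1 Definition.** 1) $\lambda^{\langle\kappa\rangle}$ is the least $\mu\ge\lambda$ such that, for every tree $T$ with $\kappa$ levels and at most $\lambda$ nodes, there are $\le\mu$ sets in $[T]^\kappa$ one of which includes any given $\kappa$-branch. (The demand $\mu\ge\lambda$ matters only in the trivial case $\lambda=\kappa$. For $\lambda>\kappa$, consider $\lambda$ disjoint branches.)

2) A set $\mathfrak a\subseteq\mathrm{Reg}\cap\lambda\setminus\kappa$ is *good* if it has order type $\kappa$ and $\mathrm{mp}(\mathfrak a\cap\theta)\le\theta$ for all $\theta\in\mathfrak a$.

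**2.2 Theorem.** $\lambda^{\langle\kappa\rangle}=\mu$, *where* $\mu=\lambda+\sup\{\mathrm{mp}(\mathfrak a):\mathfrak a\text{ good}\}$.

We quote only the following basic facts; see [Sh:g] or [AM].

**2.3 Fact.** *Let $\mathfrak a\subseteq\mathrm{Reg}\setminus\kappa^+$ have size $\le\kappa$. Put $J_{<\tau}=\{\mathfrak b\subseteq\mathfrak a:\mathrm{mp}(\mathfrak b)<\tau\}$ and $J_{\le\tau}=J_{<\tau^+}$.*

1. *For nonempty $\mathfrak b\subseteq\mathfrak a$, $\mathrm{mp}(\mathfrak b)$ exists and is the cofinality of $\prod\mathfrak b$ ordered pointwise.*
2. *Any $\le\lambda$ members of $\prod\mathfrak a$ have a bound modulo the ideal $J_{\le\lambda}$.*
3. *For each $\tau\in\mathrm{pcf}(\mathfrak a)$ there is $\mathfrak b_\tau$ such that $J_{\le\tau}=J_{<\tau}+\mathfrak b_\tau$, $\tau\notin\mathrm{pcf}(\mathfrak a\setminus\mathfrak b_\tau)$, and $\prod\mathfrak b_\tau/J_{<\tau}$ has a scale of length $\tau$. Consequently, each member of $J_{\le\mu}$ is covered by finitely many $\mathfrak b_\tau$ with $\tau\le\mu$.*
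4. *If $\mathfrak b\subseteq\mathfrak a$, $\mathfrak d\subseteq\mathrm{pcf}(\mathfrak b)$ and $|\mathfrak d|\le\kappa$, then $\mathrm{pcf}(\mathfrak d)\subseteq\mathrm{pcf}(\mathfrak b)$.*

**2.4 Claim.** *For $\mathfrak a$ as in 2.3, the union of a $\subseteq$-increasing sequence $\langle\mathfrak c_i:i<\kappa\rangle$ from $J_{\le\lambda}$ belongs to $J_{\le\mu}$.*

*Proof.* Suppose not. Choose $\mathfrak b\in J_{\le\mu}$ for which the sequence $\theta_i=\mathrm{mp}(\mathfrak c_i\setminus\mathfrak b)$ is minimal. The $\theta_i$ are nondecreasing, at most $\lambda$, and eventually nonzero. Let $\mathfrak d$ be the set of nonzero values. By 2.3(4), $\mathrm{mp}(\mathfrak d\cap(\theta+1))\le\theta$ for $\theta\in\mathfrak d$. So $\mathfrak d$ either has a last element or is good, and in both cases $\mathrm{mp}(\mathfrak d)\le\mu$.

Choose $\mathfrak b'\supseteq\mathfrak b$ in $J_{\le\mu}$ minimizing

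$$\tau=\mathrm{mp}(\mathfrak d\cap\mathrm{pcf}(\mathfrak a\setminus\mathfrak b')).$$

If $\tau\ne0$, then $\tau\le\mu$, and by 2.3(3),(4) the set $\mathfrak b'\cup\mathfrak b_\tau$ gives a smaller value. So $\mathfrak d$ is disjoint from $\mathrm{pcf}(\mathfrak a\setminus\mathfrak b')$. Hence $\mathrm{mp}(\mathfrak c_i\setminus\mathfrak b')<\theta_i$ whenever $\theta_i\neq0$, contradicting the choice of $\mathfrak b$. $\square$

*Proof of 2.2.*

**First inequality: $\lambda^{\langle\kappa\rangle}\le\mu$.** Let the nodes of $T$ be ordinals below $\lambda$. Fix increasing cofinal maps $e_\delta:\mathrm{cf}(\delta)\to\delta$ for $0<\delta\le\lambda$. Take $N\prec\mathcal H(\chi)$ of size $\mu$ with $\mu+1\subseteq N$ and $T,e\in N$. We show that $N\cap[T]^\kappa$ is as required.

Let $x(i)$ be the node on level $i$ of a given $\kappa$-branch. For $A\in N\cap[\lambda+1]^{\le\kappa}$ with $\lambda\in A$, put $y_A(i)=\min(A\setminus x(i))$. Choose $A$ with $y_A$ minimal. If $x(i)\in A$ for unboundedly many $i$, the downward closure of $A\cap T$ in $T$ belongs to $N\cap[T]^\kappa$ and includes the branch. So assume that eventually $x(i)<y_A(i)$.

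Let $\mathfrak a=\{\mathrm{cf}(\delta):\delta\in A\}\setminus\kappa^+$. For $t\in T$ and $\theta\in\mathfrak a$, let $h_t(\theta)$ be the least $\xi<\theta$ such that

$$s\le_Tt,\quad s<\delta=\min(A\setminus s),\quad\mathrm{cf}(\delta)=\theta\quad\Longrightarrow\quad s\le e_\delta(\xi).$$

It exists because $t$ has fewer than $\kappa$ predecessors. The map $t\mapsto h_t$ is monotone and belongs to $N$.

By 2.3(2), some $u\in N\cap\prod\mathfrak a$ bounds all the $h_t$ modulo $J_{\le\lambda}$. The sets

$$\mathfrak c_i=\{\theta:h_{x(i)}(\theta)>u(\theta)\}$$

increase with $i$. By 2.4 and 2.3(3), their union is included in some $\mathfrak b\in N\cap J_{\le\mu}$. By 2.3(1), $N$ includes a cofinal subset of $\prod\mathfrak b$. So, changing $u$ on $\mathfrak b$, we obtain $v\in N\cap\prod\mathfrak a$ with $v\ge\sup_{i<\kappa}h_{x(i)}$ everywhere. Put

$$A'=A\cup\{e_\delta(v(\mathrm{cf}(\delta))):\delta\in A,\ \mathrm{cf}(\delta)>\kappa\}\cup\{e_\delta(\xi):\delta\in A,\ \xi<\mathrm{cf}(\delta)\le\kappa\}.$$

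Then $A'\in N$ and $|A'|\le\kappa$, and $y_{A'}(i)<y_A(i)$ whenever $x(i)<y_A(i)$. This contradicts minimality.

**Second inequality: $\mu\le\lambda^{\langle\kappa\rangle}$.** Let $\mathfrak a$ be good. Deleting two elements, assume $\min\mathfrak a>\kappa^+$. Fix scales $\langle t^\tau_\alpha:\alpha<\tau\rangle$ as in 2.3(3), extended by $0$ to $\mathfrak a$. For $\tau\in\mathrm{pcf}(\mathfrak a)\cap\lambda^+$ and $\delta<\tau$ of cofinality $\kappa^+$, put

$$s^\tau_\delta(\theta)=\min\Big\{\sup_{\alpha\in E}t^\tau_\alpha(\theta):E\text{ a club of }\delta\text{ of order type }\kappa^+\Big\}.$$

As $|\mathfrak a|=\kappa$, every sufficiently thin club attains all these minima at once. Let $S$ consist of $0$ and the pointwise maxima of finitely many $s^\tau_\delta$. Then

$$T=\{s\restriction(\mathfrak a\cap\theta):s\in S,\ \theta\in\mathfrak a\},$$

ordered by inclusion, is a tree with $\kappa$ levels and at most $\lambda$ nodes.

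It suffices to show that every $g\in\prod\mathfrak a$ lies below some $h\in\prod\mathfrak a$ whose proper initial segments are all in $T$. For then the pointwise suprema of the members of a covering family are cofinal in $\prod\mathfrak a$, and the family has size $\ge\mathrm{mp}(\mathfrak a)$ by 2.3(1).

Take a continuous increasing chain $\langle M_\xi:\xi<\kappa^+\rangle$ of elementary submodels of $\mathcal H(\chi)$ of size $\kappa$, with $M_\xi\in M_{\xi+1}$ and $\kappa+1\subseteq M_0$, and with $g$, $\mathfrak a$ and the system of scales in $M_0$. Let $M$ be its union. Put $h_\xi(\theta)=\sup(M_\xi\cap\theta)$ and $h=\sup_\xi h_\xi$, so that $g\le h\in\prod\mathfrak a$. We prove by induction on $\tau=\mathrm{mp}(\mathfrak b)$:

$(*)$ if $\mathfrak b\in M\cap J_{\le\lambda}$, then some $s\in S$ is $\le h$ everywhere and equals $h$ on $\mathfrak b$.

This applies to each $\mathfrak a\cap\theta$ with $\theta\in\mathfrak a$, and so finishes the proof.

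The case $\mathfrak b=\emptyset$ is trivial. Otherwise let $\delta=\sup(M\cap\tau)$ and $s=s^\tau_\delta$. The ordinals $\sup(M_\xi\cap\tau)$, for large $\xi$, belong to $M$ and form a club of $\delta$ of order type $\kappa^+$. So $s=\sup_{\alpha\in E}t^\tau_\alpha$ for some club $E\subseteq M$ of $\delta$, and hence $s\le h$.

As $|\mathfrak a|=\kappa$, there is $\xi$ such that $s(\theta)<h(\theta)$ implies $s(\theta)<h_\xi(\theta)$. Since $h_\xi\in M$, for large $\alpha\in E$ we have

$$\mathfrak b'=\{\theta\in\mathfrak b:t^\tau_\alpha(\theta)<h_\xi(\theta)\}\in M\cap J_{<\tau}.$$

By the choice of $\xi$, $s=h$ on $\mathfrak b\setminus\mathfrak b'$. Take the maximum of $s$ and the function which the induction hypothesis gives for $\mathfrak b'$. $\square_{2.2}$

**2.5 Conclusion.** *Let $\lambda^{\kappa,\mathrm{tr}}$ be the supremum of the numbers of $\kappa$-branches of trees with $\kappa$ levels and at most $\lambda$ nodes. Then $\lambda^{\kappa,\mathrm{tr}}=\mu+\kappa^{\kappa,\mathrm{tr}}$.*

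*Proof.* The branches themselves form a covering family, and each set of $\kappa$ nodes includes at most $\kappa^{\kappa,\mathrm{tr}}$ branches. $\square$

## §3 Ideals which are not $\aleph_1$-complete

We return to the setting of §1, and assume that $|\alpha|^{\aleph_0}<\lambda$ for all $\alpha<\lambda$. Under this assumption [Sh:589, 1.3A, 1.4] asserts (a) $\Rightarrow$ (b) for every $J$. **We do not prove this in general**, and we could not verify either argument given there.

The first argument applies the $\aleph_1$-complete case to an auxiliary ideal $J'\subseteq J$. This gives a set $A\notin J'$, whereas (b) needs $A\notin J$. The second needs the successive approximations to lie in $N$, whereas their construction places them in $N$ only piecewise.

We prove (a) $\Rightarrow$ (c) for all $J$, and (a) $\Rightarrow$ (b) for maximal $J$. The selection step in the latter adapts the proof of [Sh:589, 6.4].

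**3.1 Claim.** *Assume $T_J(f)\ge\lambda$. Then there are $X\subseteq\kappa\times\omega$ with finite sections, and regular $\theta_{i,n}\in(2^\kappa,f(i)]$ for $(i,n)\in X$, with the following properties. Let $I$ be the ideal of those $Y\subseteq X$ for which $\prod_Y\theta_{i,n}$ has a pointwise cofinal subset of size $<\lambda$, and let $X_B=X\cap(B\times\omega)$. Then*

- $(\alpha)$ $X_B\in I$ *implies* $B\in J$;
- $(\beta)$ $\prod_X\theta_{i,n}/I$ *is $\lambda$-directed.*

*Consequently* (a) $\Rightarrow$ (c) *for every $J$.*

*Proof.* In 1.4 take $N$ closed under $\omega$-sequences. Given $y$, consider all $B\subseteq L(y)$ such that $y\restriction B\in N$ and $\prod_{i\in B}\mathrm{cf}(y(i))$ has a pointwise cofinal subset of size $<\lambda$. Such a subset can be taken in $N$, and is then included in $N$.

As in the proof of 1.1, start from $h_0=h_y\restriction L(y)$ and choose a nondecreasing sequence $\langle h_k\rangle$ and $t^B_k\in N$ with $h_k\le t^B_k\le h_{k+1}$ on each such $B$. Then $h=\sup_kh_k$ satisfies $h\restriction B=\sup_kt^B_k\in N$.

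Put $y_0=f$ and $y_{n+1}=y_n[h]$, with $h$ so chosen for $y_n$. For each $i$, the ordinals $y_n(i)$ decrease until they reach $x(i)$. Let $X=\{(i,n):i\in L(y_n)\}$ and $\theta_{i,n}=\mathrm{cf}(y_n(i))$. If $X_B\in I$, then (2) gives $y_n\restriction B\in N$ by induction on $n$. So $x\restriction B=\min_ny_n\restriction B\in N$, and $(\alpha)$ follows from (1).

If $(\beta)$ fails, 1.3(1) gives a scale of length $<\lambda$ on some $Y\notin I$. Correct its members on each of the $\le2^\kappa$ subsets of $Y$ lying in $I$, using small cofinal families there. This gives a pointwise cofinal family on $Y$ of size $<\lambda$, a contradiction.

Finally, the ideal $J^*$ generated by $I$ and $\{X_B:B\in J\}$ witnesses (c), after renumbering the sections. $\square$

**3.2 Theorem.** *If $J$ is dual to an ultrafilter $D$, then* (a) $\Rightarrow$ (b). *Thus if $|\prod_if(i)/D|\ge\lambda$, then $\lambda=\mathrm{tcf}(\prod_i\lambda_i/D)$ for some regular $\lambda_i\le f(i)$.*

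*Proof.* We may assume $f(i)\ge(2^\kappa)^+$ for all $i$. Recall that $D$ is *$\rho$-regular* if it has a $\rho$-sequence of members with each $i$ lying in only finitely many of them. Let $\partial\le\kappa^+$ be the least infinite cardinal for which $D$ is not $\partial$-regular. Then $\partial$ is regular: otherwise, intersect witnesses for cofinally many $\rho<\partial$ with the respective members of a witness for $\mathrm{cf}(\partial)$. By 1.1 we may assume $\partial>\aleph_0$.

**Selection.** Let $X\subseteq\kappa\times\mathrm{Ord}$ have finite sections, and let $I$ be a $\partial$-complete ideal on $X$. For $Y\in I$ let $s_Y(i)$ be the top point of $X\setminus Y$ in section $i$, and assume that always $\mathrm{dom}(s_Y)\in D$. Then

$(\otimes)$ for some $Y\in I$ we have $s_Y^{-1}[Z]\notin D$ for all $Z\in I$.

Otherwise we can build an increasing sequence $\langle Y_\varepsilon:\varepsilon<\partial\rangle$ in $I$ with $B_\varepsilon=s_{Y_\varepsilon}^{-1}[Y_{\varepsilon+1}]\in D$. For fixed $i$, the points $s_{Y_\varepsilon}(i)$ with $i\in B_\varepsilon$ are distinct. So the $B_\varepsilon$ make $D$ $\partial$-regular, a contradiction.

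**Step 1.** Call a regular $\tau\in(2^\kappa,\lambda]$ *closed* if $|\alpha|^\rho<\tau$ for all $\alpha<\tau$ and $\rho<\partial$. Apply 3.1 to such a $\tau$. Its ideal $I$ is $\partial$-complete, so by $(\alpha)$ we can take $s=s_Y$ as in $(\otimes)$.

Then $K=\{B\subseteq\kappa:s[B]\in I\}$ is a $\partial$-complete ideal included in $J$. By $(\beta)$, $\prod_i\theta_{s(i)}/K$ is $\tau$-directed. (Off $\mathrm{dom}(s)$ use the factor $(2^\kappa)^+$.) If $\lambda$ is closed, we are done.

**Step 2.** Otherwise let $\mu<\lambda$ be least such that $\mu^{\rho}\ge\lambda$ for some $\rho<\partial$. Then $\mu>2^\kappa$, and $|\alpha|^\rho<\mu$ for all $\alpha<\mu$ and $\rho<\partial$. Hence we can take $\rho=\mathrm{cf}(\mu)<\partial$. Also $\mu^{<\rho}=\mu$, and $\rho>\aleph_0$ by the assumption on $\lambda$.

Coding initial segments gives $\mu^\rho\ge\lambda$ eventually different functions from $\rho$ to $\mu$. Apply 1.1 to the ideal of bounded subsets of $\rho$, and reindex. This gives regular $\tau_\xi<\mu$, for $\xi<\rho$, whose product is $\lambda$-directed modulo bounded sets. We may assume $\tau_\xi>2^\kappa$, since directedness forces this for large $\xi$.

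Each $(\tau_\xi^{<\partial})^+$ is closed. So Step 1 and 1.3(2) give $\partial$-complete ideals $K_\xi\subseteq J$, regular $\sigma_{i,\xi}\in(2^\kappa,f(i)]$, and scales $\langle t^\xi_\alpha:\alpha<\tau_\xi\rangle$ in $\prod_i\sigma_{i,\xi}/K_\xi$.

Let $\langle A_\xi:\xi<\rho\rangle$ witness that $D$ is $\rho$-regular, and put $X=\{(i,\xi):i\in A_\xi\}$. Let $I$ consist of the $Y\subseteq X$ such that $Y^\xi=\{i:(i,\xi)\in Y\}\in K_\xi$ for all $\xi$. Take $s_Y(i)=(i,p(i))$ as in $(\otimes)$. Note that $p\ge\xi$ on $A_\xi\setminus Y^\xi\in D$. For $i\in\mathrm{dom}(p)$ put $\lambda_i=\sigma_{i,p(i)}$.

Consider fewer than $\lambda$ functions $g\in\prod_i\lambda_i$. For each, choose $\alpha_g(\xi)<\tau_\xi$ such that $g<t^\xi_{\alpha_g(\xi)}$ on $p^{-1}\{\xi\}$ modulo $K_\xi$. Let $\alpha\in\prod\tau_\xi$ eventually dominate all the $\alpha_g$, and put $u(i)=t^{p(i)}_{\alpha(p(i))}(i)$. For each $g$ there are $\xi_0<\rho$ and $Z\in I$ with

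$$\{i:g(i)\ge u(i)\}\subseteq\{i:p(i)<\xi_0\}\cup s_Y^{-1}[Z]\notin D.$$

So $\prod_i\lambda_i/D$ is $\lambda$-directed. The last assertion of the theorem follows by 1.3(2). $\square_{3.2}$

Any proof of (a) $\Rightarrow$ (b) for all $J$ must refute the following configuration. The revised GCH [Sh:460] does so when $\kappa$ is a strong limit. Otherwise we know neither a refutation nor a model.

**3.3 Observation.** *Assume*

- (i) *the $\kappa_m$ $(m<\omega)$ are distinct regular uncountable cardinals with supremum $\kappa$;*
- (ii) *$(2^\kappa)^+=\mu_{-1}<\mu_0<\mu_1<\cdots$ has supremum $\nu<\lambda$, and $\mathrm{cf}(\mu_m)=\kappa_m$ for $m<\omega$;*
- (iii) *there are $\lambda$ eventually different functions $x^m_\alpha:\kappa_m\to\mu_m$, for each $m<\omega$;*
- (iv) *every set of $\le\kappa$ regular cardinals which is a bounded subset of some $[\mu_{m-1},\mu_m)$ has $\max\mathrm{pcf}<\lambda$.*

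*Then for $f$ constantly $\nu$ and some $J$,* (a) *holds and* (b) *fails.*

*Proof.* Use the index set $\bigcup_n\prod_{m<n}\kappa_m$. Call a subset $B$ *$k$-large* if, for some $n$ and $u\in[n]^k$, its members of length $n$ project onto a cofinal subset of $\prod_{m\in u}\kappa_m$. Let $J$ consist of the sets which fail to be $k$-large for some $k$. Coding $\langle x^m_\alpha(s(m)):m<n\rangle$ at each index $s$ of length $n$ gives (a).

Let $A\in J^+$ and regular $\lambda_s\in(2^\kappa,\nu]$ be given. For each $k$, take $n,u$ witnessing that $A$ is $(k+1)$-large. As $\prod_{j\in u}\kappa_j$ is $\aleph_1$-directed, we can shrink the witnessing set so that all its $\lambda_s$ lie in one interval $[\mu_{m-1},\mu_m)$.

Among any $\kappa_m$ members of $\prod_{j\in u\setminus\{m\}}\kappa_j$, some $\kappa_m$ have a common bound. So an increasing union of $\kappa_m$ noncofinal subsets of this product is not cofinal. Hence the $\lambda_s$ are bounded below $\mu_m$ on some $k$-large subset $B_k$ of the witnessing set.

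Now $B=\bigcup_kB_k\subseteq A$ is positive. By (iv), 2.3(1) and the assumption on $\lambda$, the product $\prod_{s\in B}\lambda_s$ has a cofinal subset of size $<\lambda$. So (b) fails. $\square$
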